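\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NCW}{\mathtt{NCW}}
\newcommand{\NFin}{\mathtt{NFin}}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\Ret}{\mathtt{Ret}}
\newcommand{\CMon}{\mathtt{CMon}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

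\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Noncommutative CW-complexes as presheaves on finite dimensional $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arone, Barnea and Schlank presented the stable $\infty$-category of noncommutative CW-spectra by spectral presheaves on matrix algebras, and left the unstable version of this result open. We prove it: the $\infty$-category $\NCW$ of noncommutative CW-complexes consists exactly of the product-preserving presheaves of spaces on finite dimensional $C^*$-algebras.

This is a special case of a general theorem, in which the cells may be any scattered $C^*$-algebras with full projections and a group is allowed to act. Neither condition on the cells can be dropped.

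We go on to identify $\NCW$ with a category of modules. Let $\cV=\coprod_n BU(n)$ be the semiring space of finite dimensional Hilbert spaces. Passing from an algebra to its space of representations gives an equivalence between $\NCW$ and the $\infty$-category of reduced retractive $\cV$-modules. In particular this module is a complete homotopy invariant of a finite noncommutative CW-complex.
\end{abstract}

\tableofcontents

\section{Introduction}

Gelfand duality recovers a commutative $C^*$-algebra from its one dimensional representations. For a noncommutative algebra one should use representations of all dimensions, and one may ask how much homotopy theory the finite dimensional ones retain. In this paper we show that for noncommutative CW-complexes they retain all of it, and we determine exactly what structure they carry.

The setting is that of Arone, Barnea and Schlank \cite{ABS1}. Start with the matrix algebras $M_n$ and close up under finite homotopy limits. The resulting class of $C^*$-algebras contains the complexes of Eilers, Loring and Pedersen \cite{ELP}. With the arrows reversed, it forms the $\infty$-category $\NCW^f$ of \emph{finite noncommutative CW-complexes}. Put $\NCW:=\Ind(\NCW^f)$ and $\NSp:=\Sp(\NCW)$. The main theorem of \cite{ABS1} is a symmetric monoidal equivalence
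\begin{equation}\label{eq:stable}
\NSp\simeq P_{\Sp}(\cM),
\end{equation}
where the right hand side denotes spectral presheaves on the suspension spectra of the algebras $M_n$.

In a stable category, compact generators suffice for such a presentation \cite{ScSh}. Unstably the generators must also be \emph{projective}, meaning that the functors they corepresent commute with geometric realizations, and this is not a formal matter. Let $\NFin_*\subset\NCW^f$ be spanned by the finite dimensional algebras, and let $\cP_\Sigma(\NFin_*)$ be the $\infty$-category of functors $\NFin_*^{\op}\to\cS$ that preserve finite products. The introduction of \cite{ABS1} constructs a functor $\cP_\Sigma(\NFin_*)\to\NCW$, shows that it becomes an equivalence after stabilization, and leaves open whether it is an equivalence. Our first result settles this question.

\begin{thm}[Corollary \ref{c:matrix}]\label{t:A}
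The functor $\cP_\Sigma(\NFin_*)\to\NCW$ is an equivalence of symmetric monoidal $\infty$-categories. In particular $\Map_{\NCW}(M_n,-)$ preserves sifted colimits for all $n$.
\end{thm}

One gets \eqref{eq:stable} back by stabilizing (Remark \ref{r:stable}). The proof of Theorem \ref{t:A} uses only two properties of matrix algebras. We call a $C^*$-algebra \emph{scattered} if each of its self-adjoint elements has countable spectrum; this is one of the equivalent forms of a notion due to Jensen \cite{Jen}. A projection is \emph{full} if it lies in no proper closed two-sided ideal. For a set $\cT$ of algebras, define $\NFin_\cT$ and $\NCW_\cT$ as above, with the members of $\cT$ in place of the matrix algebras.

\begin{thm}[Theorem \ref{t:main}]\label{t:B}
Let $G$ be a topological group and $\cT$ a set of separable $G$-$C^*$-algebras. Suppose that each $T\in\cT$ has a scattered fixed point algebra and a full invariant projection. Then $\cP_\Sigma(\NFin_\cT)\to\NCW_\cT$ is an equivalence.
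\end{thm}

For trivial $G$ this covers all separable simple algebras of type I, namely the $M_n$ and the algebra $\KK$ of compact operators. It also covers all separable unital scattered algebras. For a compact Lie group and the cells $C(G/G_0)$ it is a form of Elmendorf's theorem \cite{Elm}. The statement becomes false if either hypothesis is omitted, and also if ``scattered'' is weakened to ``AF'' (Section \ref{s:examples}).

The freedom to use $\KK$ as a cell leads to a more concrete description of $\NCW$. Let $\cV\simeq\coprod_{n\ge0}BU(n)$ be the semiring space of finite dimensional Hilbert spaces under $\oplus$ and $\otimes$. For every separable $C^*$-algebra $A$, the space
\[
\Rep(A):=\Hom(A,\KK)
\]
is a $\cV$-module. A \emph{retractive} $\cV$-module is a diagram of modules $\cV\to X\to\cV$ whose composite is the identity. It is \emph{reduced} if the fibre of $X\to\cV$ over the zero space is contractible. The basic example is $\Rep(A^+)$, where $A^+$ is the unitization. Its map to $\cV$ takes a representation to the underlying Hilbert space.

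\begin{thm}[Theorems \ref{t:compact} and \ref{t:retractive}]\label{t:C}
The functors $A\mapsto\Rep(A^+)$ and $A\mapsto\Rep(A)$ induce equivalences
\[
\NCW\simeq\Ret^{\red}_\cV,\qquad \NCW_{\{\KK\}}\simeq\Mod_\cV
\]
with the $\infty$-categories of reduced retractive $\cV$-modules and of all $\cV$-modules. If $B$ is a finite noncommutative CW-complex and $A$ is any separable $C^*$-algebra, then
\begin{align*}
\Hom(A,B)&\simeq\Map_{\Ret_\cV}(\Rep(B^+),\Rep(A^+)),\\
\Hom(A,B\otimes\KK)&\simeq\Map_{\Mod_\cV}(\Rep(B),\Rep(A)).
\end{align*}
\end{thm}

No suspension or group completion is taken in these formulas. The last result is a Mayer--Vietoris theorem in which the algebras need not be complexes at all.

\begin{thm}[Theorem \ref{t:compact} and Corollary \ref{c:approx}]\label{t:D}
Let $E$ be the homotopy pullback of a diagram $B\to D\leftarrow C$ of separable $C^*$-algebras. If $D$ has a full projection, then $\Rep(E)$ is the pushout of the $\cV$-modules $\Rep(B)\leftarrow\Rep(D)\to\Rep(C)$. If $D$ and $C$ are unital, then the CW-approximation functor of \cite{ABS1} takes the square to a pushout in $\NCW$.
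\end{thm}

The idea behind all of these results is simple. The algebra $E$ is fibred over $[0,1]$, and a homomorphism from $E$ to a scattered algebra must vanish over some subinterval. Cutting at such gaps resolves the space of homomorphisms out of $E$ by spaces of homomorphisms out of the sums $B\oplus D^q\oplus C$. When $E$ is a cell attachment, these sums are simpler complexes than $E$, so we can argue by induction.

\subsubsection*{Comparison with previous work}
The authors of \cite{ABS1} report that they can commute $\Map(M_n,-)$ with the realization of a simplicial object in two cases: when its terms are finite dimensional, and when it is a simplicial commutative complex tensored with a fixed matrix algebra. Their companion paper \cite{ABS2} proves that $X\mapsto\Hom(C_0(X,M_l),M_k)$ is determined by its values on finite sets. Theorem \ref{t:A} contains these statements, and its proof does not use them. Blom \cite{Bl} gave a second proof of \eqref{eq:stable} and constructed a model category for $\NCW$.

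Resolving unitary matrices by their eigenspaces is an old idea, found in the work of Segal \cite{Seg} and Harris \cite{Har}. Indexing such a resolution by a poset of unions of intervals is modelled on the proof of nonabelian Poincar\'e duality in \cite[Section 5.5.6]{Lur2}.

For commutative algebras of connected complexes, the second formula in Theorem \ref{t:C} goes back to Segal \cite{Seg} and Dadarlat--N\'emethi \cite{DN}. Dadarlat and McClure \cite{DM} classified these algebras up to stable homotopy equivalence by $ku$-modules. Thom \cite{Th} studied noncommutative cell complexes in connective $E$-theory, where suspension is inverted. For a full group algebra, the group completion of $\Rep(A)$ is Carlsson's deformation $K$-theory, whose $ku$-module structure was developed by Lawson \cite{Law}. The excision theorem of Ramras \cite{Ram} for that theory concerns free products rather than pullbacks. Recently Bunke \cite{Bu2} has studied group completions of $\Hom(A,B\otimes\KK)$, their exactness in $B$, and their relation to $E$-theory. Theorem \ref{t:D} concerns the other variable, before group completion.

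\subsubsection*{Section by section outline of the paper}
Section \ref{s:setup} introduces complexes with a prescribed set of cells. Section \ref{s:excision} contains the analytic input and the excision statement that follows from it. In Section \ref{s:presentation} we prove Theorems \ref{t:A} and \ref{t:B}, and in Section \ref{s:modules} Theorems \ref{t:C} and \ref{t:D}. Section \ref{s:examples} gives counterexamples to stronger statements.

\section{The $\infty$-category of complexes with prescribed cells}\label{s:setup}

In this section we fix notation and construct the adjunction that we will show to be an equivalence.

Fix a topological group $G$; for Theorem \ref{t:A} it is trivial. An \emph{algebra} is a separable $C^*$-algebra with a point-norm continuous action of $G$. A \emph{homomorphism} is an equivariant $*$-homomorphism, not necessarily unital. We give $\Hom(A,B)$ the point-norm topology. Let $\cC$ be the topological nerve of the \textbf{opposite} of the category of algebras. An algebra and the corresponding object of $\cC$ have the same name, so that
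\[
\Map_\cC(B,A)=\Hom(A,B).
\]
The $\infty$-category $\cC$ is pointed and essentially small. Its coproduct, written $\vee$, is the direct sum. For a finite complex $Y$ we have $\Hom(A,C(Y,D))\cong\Map(Y,\Hom(A,D))$, so $C(Y,D)$ is the tensor $Y_+\wedge D$.

Given homomorphisms $\beta\colon B\to D$ and $\gamma\colon C\to D$, put
\begin{equation}\label{eq:E}
E:=\{(b,f,c)\in B\oplus C([0,1],D)\oplus C\mid f(0)=\beta(b),\ f(1)=\gamma(c)\}.
\end{equation}
Let $Z\subseteq[0,1]$ be a finite union of closed intervals, where points count as intervals. Define $E(Z)$ by the same formula with $f\in C(Z,D)$, omitting $b$ and its condition if $0\notin Z$, and omitting $c$ and its condition if $1\notin Z$. Restriction makes $Z\mapsto E(Z)$ a covariant functor to $\cC$, and this functor takes disjoint unions to coproducts. For an interval $I\neq[0,1]$, restriction to a point is a homotopy equivalence from $E(I)$ to $B$ if $0\in I$, to $C$ if $1\in I$, and to $D$ otherwise.

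Consider the square of algebras
\begin{equation}\label{eq:square}
\begin{array}{ccc}
E&\to&E([\frac12,1])\\[2pt]
\downarrow&&\downarrow\\[2pt]
E([0,\frac12])&\to&E(\{\frac12\})=D.
\end{array}
\end{equation}
Applying $\Hom(A,-)$ gives the pullback of the mapping path fibrations of $\beta_*$ and $\gamma_*$. By \cite[Theorem 4.2.4.1]{Lur1}, the square is therefore the pushout of $(\beta,\gamma)$ in $\cC$. In particular $\cC$ has finite colimits.

\begin{define}\label{d:cells}
Let $\cT$ be a set of algebras. We write $\NFin_\cT\subset\cC$ for the full subcategory of finite direct sums of members of $\cT$. We write $\NCW^f_\cT\subset\cC$ for the closure of $\cT$ under finite colimits and equivalences, and put $\NCW_\cT:=\Ind(\NCW^f_\cT)$. The set $\cT$ is \emph{admissible} if every $T\in\cT$ satisfies the following conditions.
\begin{itemize}
\item[(a)] Every self-adjoint element of $T^G$ has countable spectrum.
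\item[(b)] $T$ contains a full $G$-invariant projection.
\end{itemize}
\end{define}

Both conditions pass to finite direct sums. For trivial $G$ and $\cT=\{M_n\mid n\geq1\}$ we obtain the categories $\NFin_*$, $\NCW^f$ and $\NCW$ of the introduction.

\begin{example}
Let $G$ be compact and metrizable, and let a closed subgroup $G_0$ act continuously on $M_n$. The induced $G$-algebra is unital and has fixed point algebra $M_n^{G_0}$. So these algebras, for all $G_0$ and all actions, form an admissible set.
\end{example}

Abbreviate $\cP_\Sigma(\NFin_\cT)$ to $\cP_\cT$. We use the following facts from \cite[Section 5.5.8]{Lur1}.
\begin{itemize}
\item $\cP_\cT$ is presentable, and its sifted colimits are computed pointwise. The Yoneda embedding preserves finite coproducts, and its image generates $\cP_\cT$ under sifted colimits.
\item A functor from $\NFin_\cT$ to a cocomplete $\infty$-category that preserves finite coproducts extends uniquely to a colimit-preserving functor on $\cP_\cT$.
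\item If the original functor is fully faithful and its values are compact and projective, then the extension is fully faithful \cite[Proposition 5.5.8.22]{Lur1}.
\end{itemize}
The inclusion of $\NFin_\cT$ thus extends to the left adjoint of an adjunction
\[
L\colon\cP_\cT\rightleftarrows\NCW_\cT\colon h,\qquad h(X)(F)=\Map(F,X).
\]
The functor $h$ preserves filtered colimits, because the objects of $\NFin_\cT$ are compact. It is conservative, because they generate $\NCW_\cT$ under colimits. The formula $h(A)(F)=\Hom(A,F)$ also defines a functor $h\colon\cC\to\cP_\cT$ on all algebras, and the two meanings of $h$ agree on $\NCW^f_\cT$.

\section{Excision for spaces of homomorphisms}\label{s:excision}

In this section we give a criterion for $h$ to preserve the pushout \eqref{eq:square}. The algebras $B$, $C$, $D$ need not be complexes.

Let $\cZ$ be the poset of finite unions of closed intervals $Z$ such that $\{0,1\}\subseteq Z\subsetneq[0,1]$. It is closed under intersection. For $Z\in\cZ$, linear interpolation shows that the sequence
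\[
0\to C_0([0,1]\setminus Z,D)\to E\to E(Z)\to0
\]
is exact. Hence $\Hom(E(Z),T)$ is the subspace of $\Hom(E,T)$ consisting of the homomorphisms that vanish on the ideal. A partition of unity gives
\begin{equation}\label{eq:cap}
\Hom(E(Z),T)\cap\Hom(E(Z'),T)=\Hom(E(Z\cap Z'),T).
\end{equation}

\begin{lem}\label{l:gap}
Suppose that $D$ has a full invariant projection $p$ and that $T$ satisfies condition {\rm(a)}. Then the map
\[
\colim_{Z\in\cZ}\Hom(E(Z),T)\to\Hom(E,T)
\]
is an equivalence, where the colimit is taken in $\cS$.
\end{lem}

\begin{proof}
For $g\in C_0((0,1))$, regard $g\otimes p$ as an invariant element of $E$. For $s\in(0,1)$, let $U_s$ be the set of $\pi\in\Hom(E,T)$ such that $\|\pi(g\otimes p)\|<1$ for some $g\in C_0((0,1))$ that equals $1$ near $s$. This is an open set.

We first show that the sets $U_s$ cover. Fix $\pi$ and put $g_0(t)=\min(2t,2-2t)$. The element $\pi(g_0\otimes p)$ of $T^G$ is self-adjoint. Its spectrum is closed and countable, so it misses a nonempty open interval $J\subset(0,1)$. Choose $k\in C_c(J)$ equal to $1$ near some $\lambda\in J$. Then
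\[
\pi((k\circ g_0)\otimes p)=k(\pi(g_0\otimes p))=0,
\]
and $k\circ g_0$ equals $1$ near $\lambda/2$. Thus $\pi\in U_{\lambda/2}$.

Next we show that a singular simplex $\sigma$ of $\Hom(E,T)$ lies in some $U_s$ if and only if it lies in $\Hom(E(Z),T)$ for some $Z\in\cZ$. One direction is clear, since $\Hom(E(Z),T)\subseteq U_s$ for $s\notin Z$. Suppose that $\sigma$ lies in $U_s$. By compactness there are $g_1,\dots,g_r$, all equal to $1$ on an open interval $O\subset(0,1)$ around $s$, such that each $\pi$ in the image of $\sigma$ satisfies $\|\pi(g_i\otimes p)\|<1$ for some $i$. For $k\in C_0(O)$ we then have
\[
\pi(k\otimes p)=\pi(k\otimes p)\,\pi(g_i\otimes p)^m\longrightarrow0\qquad(m\to\infty).
\]
So $\pi$ vanishes on $C_0(O)\otimes p$. Since $p$ is full, it vanishes on $C_0(O,D)$. We may therefore take $Z=[0,1]\setminus O$.

It follows that $W:=\bigcup_Z\Sing\Hom(E(Z),T)$ is the simplicial set of simplices that are small with respect to the open cover $\{U_s\}$. By the small simplices theorem \cite[Lemma A.3.3]{Lur2}, the inclusion $W\subseteq\Sing\Hom(E,T)$ is a weak equivalence.

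Finally, for a simplex $\sigma$ of $W$ let $\cZ_\sigma$ be the poset of those $Z$ for which $\sigma$ lies in $\Hom(E(Z),T)$. It is nonempty, and by \eqref{eq:cap} it is closed under intersection. So its nerve $N\cZ_\sigma$ is weakly contractible. The homotopy colimit over $\cZ$ is the diagonal of the bisimplicial set $[m]\mapsto\coprod_{\sigma\in W_m}N\cZ_\sigma$, and hence maps to $W$ by a weak equivalence.
\end{proof}

\begin{prop}\label{p:excision}
Suppose that all members of $\cT$ satisfy {\rm(a)} and that $D$ has a full invariant projection. Suppose also that for every $q\geq0$ the canonical map
\begin{equation}\label{eq:sums}
h(B)\vee h(D)^{\vee q}\vee h(C)\to h(B\oplus D^q\oplus C)
\end{equation}
is an equivalence in $\cP_\cT$. Then $h$ takes \eqref{eq:square} to a pushout square in $\cP_\cT$.
\end{prop}

\begin{proof}
Put $H(Z):=h(E(Z))$. By Lemma \ref{l:gap}, $H([0,1])$ is the colimit of $H|_\cZ$ in the category of all presheaves on $\NFin_\cT$. It is therefore also the colimit in the full subcategory $\cP_\cT$.

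Let $\cI$ be the poset of nonempty closed intervals $I\subsetneq[0,1]$. For any subset $J\subseteq[0,1]$ put
\[
H'(J):=\colim_{I\in\cI,\ I\subseteq J}H(I)\in\cP_\cT.
\]
On finite unions of closed intervals this is the left Kan extension of $H|_\cI$. So there is a natural map $H'\to H$, which is an equivalence on $\cI$. We can also write $H'(J)=\widehat H(y_J)$. Here $\widehat H\colon\Fun(\cI^{\op},\cS)\to\cP_\cT$ is the colimit-preserving extension of $H|_\cI$, and $y_J(I)$ is a point if $I\subseteq J$ and is empty otherwise.

Let $Z\in\cZ$. Each interval in $Z$ lies in a unique component, so $H'(Z)$ is the coproduct of the values of $H$ on the components of $Z$. Thus $H'(Z)\to H(Z)$ is equivalent to \eqref{eq:sums}, where $q+2$ is the number of components, and it is an equivalence.

For $I\in\cI$, the poset $\{Z\in\cZ\mid I\subseteq Z\}$ has the least element $I\cup\{0,1\}$. Hence $\colim_{Z\in\cZ}y_Z\simeq y_{[0,1]}$. Applying $\widehat H$, we find that the natural map
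\[
H'([0,1])\simeq\colim_{Z\in\cZ}H'(Z)\longrightarrow\colim_{Z\in\cZ}H(Z)\simeq H([0,1])
\]
is an equivalence. It remains to prove that
\begin{equation}\label{eq:po}
H'([0,1])\simeq H'([0,\tfrac12])\amalg_{H'(\{\frac12\})}H'([\tfrac12,1]).
\end{equation}

No member of $\cI$ contains both $0$ and $1$. So $y_{[0,1]}$ is the pushout of $y_{[0,1)}\leftarrow y_{(0,1)}\to y_{(0,1]}$, and the corresponding square for $H'$ is a pushout. The intervals $[0,t]$ are cofinal among the closed intervals in $[0,1)$, and $H$ takes the inclusions between them to equivalences. Therefore $H'([0,\frac12])\to H'([0,1))$ is an equivalence. The same reasoning applies to $[\frac12,1]\subset(0,1]$. It also applies to $\{\frac12\}\subset(0,1)$, using the directed poset of closed intervals in $(0,1)$. This proves \eqref{eq:po}.
\end{proof}

\section{Noncommutative CW-complexes as product-preserving presheaves}\label{s:presentation}

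In this section we prove the presentation theorem. Hypothesis \eqref{eq:sums} will be verified by an induction on cells, carried out in $\cP_\cT$.

To \emph{attach a $k$-cell} to an object of $\cP_\cT$ means to form a pushout along the projection $S^{k-1}_+\wedge F\to F$, where $F\in\NFin_\cT$ and $k\geq0$. Here $S^{-1}=\emptyset$, so attaching a $0$-cell is the same as taking the coproduct with $F$. A \emph{finite cell object} is an object obtained from $0$ by attaching finitely many cells, in any order of dimensions.

\begin{lem}\label{l:cells}
The finite cell objects are closed under finite colimits. Every object of $\cP_\cT$ is a filtered colimit of finite cell objects.
\end{lem}

\begin{proof}
Closure under finite coproducts is clear. We claim that for a finite cell object $X$, the fold map $X\vee X\to X$ is a composite of finitely many cell attachments. Suppose this holds for $X$, and let $X'$ be obtained from $X$ by attaching a $k$-cell. The fold map of $X'$ factors as
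\[
X'\vee X'\to X'\amalg_XX'\to X'.
\]
The first map is a cobase change of the fold map of $X$. The second is a cobase change of $S^k_+\wedge F\to F$. The claim follows by induction.

A pushout $X_1\amalg_XX_2$ is obtained from $X_1\vee X_2$ by a cobase change of the fold map of $X$. This proves the first assertion. The finite cell objects are compact and include the representable presheaves, which generate $\cP_\cT$ under colimits. The second assertion now follows from \cite[Proposition 5.3.5.11]{Lur1}.
\end{proof}

\begin{thm}\label{t:main}
If $\cT$ is admissible, then $L\colon\cP_\cT\to\NCW_\cT$ is an equivalence. It identifies the finite cell objects with $\NCW^f_\cT$.
\end{thm}

\begin{proof}
Since $h$ is conservative, it suffices to show that the unit $X\to hLX$ is always an equivalence. Both $L$ and $h$ preserve filtered colimits, so by Lemma \ref{l:cells} we may assume that $X$ is a finite cell object.

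Record the number of cells of each dimension, and compare two such records in the highest dimension where they differ. This is a well-ordering, and we use induction along it. If all cells have dimension $0$, then $X$ is representable and the unit is an equivalence.

Otherwise we may attach the $0$-cells first. Then
\[
X\simeq X_0\amalg_YF,\qquad Y=S^{k-1}_+\wedge F,\qquad k\geq1,
\]
where $X_0$ consists of all the cells of $X$ but the last. The object $Y$ has a cell structure with two cells, of dimensions $0$ and $k-1$. So each of
\[
X_0,\qquad Y,\qquad F,\qquad X_0\vee Y^{\vee q}\vee F\quad(q\geq0)
\]
has fewer $k$-cells than $X$, and no more cells than $X$ in any higher dimension. By induction the unit is an equivalence on all of these objects.

The functor $L$ preserves colimits, so it takes finite cell objects into $\NCW^f_\cT$. Thus $LX_0$ is an algebra $B$, and $LY$ is the algebra $D=C(S^{k-1},F)$. The diagram $LX_0\leftarrow LY\to LF$ is given by homomorphisms $B\to D\leftarrow F$. By (b) the algebra $F$ has a full invariant projection, and the corresponding constant function is such a projection in $D$.

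The unit of $X_0\vee Y^{\vee q}\vee F$ factors as
\[
X_0\vee Y^{\vee q}\vee F\to h(B)\vee h(D)^{\vee q}\vee h(F)\to h(B\oplus D^q\oplus F).
\]
The first map and the composite are equivalences, so the second map is one too. Proposition \ref{p:excision} therefore applies, and shows that the second map in
\[
X\simeq X_0\amalg_YF\to hLX_0\amalg_{hLY}hLF\to hLX
\]
is an equivalence. The first map is an equivalence by induction, and the composite is the unit of $X$. This completes the induction.

By Lemma \ref{l:cells}, the essential image of the finite cell objects is closed under finite colimits. It contains $\cT$, so it is all of $\NCW^f_\cT$.
\end{proof}

\begin{cor}\label{c:matrix}
The functor $L\colon\cP_\Sigma(\NFin_*)\to\NCW$ is an equivalence of symmetric monoidal $\infty$-categories, and $\Map_{\NCW}(M_n,-)$ preserves sifted colimits.
\end{cor}

\begin{proof}
The matrix algebras form an admissible set, so $L$ is an equivalence. Under it, $\Map(M_n,-)$ becomes evaluation at $M_n$, which preserves sifted colimits. The tensor product of $C^*$-algebras induces a symmetric monoidal structure on $\NCW$ that preserves colimits in each variable \cite[Section 2]{ABS1}, and $\NFin_*$ is a symmetric monoidal subcategory. By the universal property of Day convolution on $\cP_\Sigma$ \cite[Proposition 4.8.1.10]{Lur2}, the extension $L$ of its inclusion is symmetric monoidal.
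\end{proof}

\begin{cor}\label{c:maps}
Let $\cT$ be admissible, let $B\in\NCW^f_\cT$, and let $A$ be any algebra. Then $\Hom(A,B)\to\Map_{\cP_\cT}(h(B),h(A))$ is an equivalence.
\end{cor}

\begin{proof}
For $B\in\NFin_\cT$ this is the Yoneda lemma. By Theorem \ref{t:main}, the restriction of $h$ to $\NCW^f_\cT$ preserves finite colimits. So both sides take finite colimits in $B$ to limits.
\end{proof}

\begin{rem}\label{r:stable}
Limits in $\cP_\cT$ are pointwise. Stabilizing Theorem \ref{t:main} therefore identifies $\Sp(\NCW_\cT)$ with the category of functors $\NFin_\cT^{\op}\to\Sp$ that preserve finite products. The evaluation functors at the $T\in\cT$ preserve colimits, are jointly conservative, and are corepresented by the objects $\Sigma^\infty T$. Stable Morita theory, in the form of \cite[Theorem 1.1]{ABS1} and its monoidal version, rewrites this category as spectral presheaves on the $\Sigma^\infty T$. For matrix algebras this is \eqref{eq:stable}.
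\end{rem}

\section{Modules over the semiring of Hilbert spaces}\label{s:modules}

In this section we identify $\NCW_{\{\KK\}}$ and $\NCW$ with categories of modules. From now on $G$ is trivial.

We need two standard facts, for which see \cite[Section 4]{Bu1}. First, a corner embedding $A\to A\otimes\KK$ induces an equivalence
\[
\Hom(A\otimes\KK,B\otimes\KK)\simeq\Hom(A,B\otimes\KK).
\]
Second, the algebras of the form $A\otimes\KK$ span a semiadditive subcategory of $\cC$, in which addition is the block sum. It follows that restriction to the summands is an equivalence
\begin{equation}\label{eq:additive}
\Hom(A\oplus B,\KK)\simeq\Hom(A,\KK)\times\Hom(B,\KK).
\end{equation}

Let $\CMon$ be the $\infty$-category of $E_\infty$-monoids in spaces, with its tensor product \cite{GGN}. An algebra object of $\CMon$ is called a semiring space.

\begin{define}
Let $\cV$ be the semiring space $\Hom(\KK,\KK)$, under block sum and composition. Let $\Mod_\cV$ be the $\infty$-category of $\cV$-modules in $\CMon$. For an algebra $A$, let $\Rep(A)$ be the module $\Hom(A,\KK)$.
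\end{define}

The underlying space of $\cV$ is equivalent to $\Hom(\CC,\KK)$. This is the space of finite rank projections, that is, $\coprod_nBU(n)$. The Hilbert space attached to an endomorphism of $\KK$ is its multiplicity space. Block sum gives the direct sum of multiplicity spaces, and composition gives their tensor product. We take $\cV$ as our model for the semiring of finite dimensional Hilbert spaces.

\begin{thm}\label{t:compact}
\begin{enumerate}
\item The functor $\Rep$ induces an equivalence $\NCW_{\{\KK\}}\simeq\Mod_\cV$.
\item If $D$ has a full projection, then $\Rep$ takes \eqref{eq:square} to a pushout of $\cV$-modules.
\item If $B\in\NCW^f$ and $A$ is any algebra, then
\[
\Hom(A,B\otimes\KK)\simeq\Map_{\Mod_\cV}(\Rep(B),\Rep(A)).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The set $\{\KK\}$ is admissible, since compact operators have countable spectrum and a rank one projection is full.

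Since $\NFin_{\{\KK\}}$ is semiadditive, so is $\cP_{\{\KK\}}$. Indeed, the map $X\vee Y\to X\times Y$ is an equivalence for representables, and both sides preserve sifted colimits. Hence $\cP_{\{\KK\}}$ is tensored over $\CMon$ \cite[Section 4]{GGN}. Evaluation at $\KK$ is a conservative functor $\cP_{\{\KK\}}\to\CMon$. It preserves sifted colimits and finite sums, and so all colimits. It then commutes with the action of $\CMon$, because that category is generated under colimits by its unit. The recognition theorem for module categories \cite[Proposition 4.8.5.8]{Lur2} identifies $\cP_{\{\KK\}}$ with the modules over the endomorphisms of $\KK$, that is, with $\Mod_\cV$. Under this identification $h=\Rep$. Part (1) is now Theorem \ref{t:main}.

By \eqref{eq:additive}, the functor $\Rep$ preserves finite coproducts on all of $\cC$. So \eqref{eq:sums} is always an equivalence, and (2) follows from Proposition \ref{p:excision}.

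The functor $-\otimes\KK$ commutes with the construction \eqref{eq:E} and takes $M_n$ to $\KK$. Hence $B\otimes\KK\in\NCW^f_{\{\KK\}}$. Since $\Rep(B\otimes\KK)\simeq\Rep(B)$, part (3) follows from Corollary \ref{c:maps}.
\end{proof}

To recover $\NCW$ itself we must keep track of dimensions. Let $\Ret_\cV$ be the $\infty$-category of pointed objects of $(\Mod_\cV)_{/\cV}$. Its objects are the retractive modules of the introduction, and its coproduct is the pushout of modules under $\cV$. For $X\in\Ret_\cV$ and $n\geq0$, let $X_n$ be the fibre of $X\to\cV$ over $\CC^n$. Let $\Ret^{\red}_\cV$ be the full subcategory on those $X$ for which $X_0$ is contractible.

Write $A^+$ for $A$ with a new unit adjoined, whether or not $A$ is unital. We identify $\Rep(\CC)$ with $\cV$. The homomorphisms $\CC\to A^+\to\CC$ then give a functor
\[
\rho\colon\cC\to\Ret_\cV,\qquad\rho(A):=\Rep(A^+).
\]

\begin{lem}\label{l:rho}
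\begin{enumerate}
\item Extending homomorphisms unitally to $A^+$ gives an equivalence $\Hom(A,M_n)\simeq\rho(A)_n$. Moreover, $\rho(A)$ is reduced.
\item If $C$ is unital and $B$ is arbitrary, then $\rho(B)\vee\rho(C)\to\rho(B\oplus C)$ is an equivalence.
\item The object $\rho(M_n)$ corepresents $X\mapsto X_n$. For every algebra $A$ and every finite dimensional $F$, the map
\[
\Hom(A,F)\to\Map_{\Ret_\cV}(\rho(F),\rho(A))
\]
is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\Hom(A^+,\KK)\to\Hom(\CC,\KK)$ sends $\pi$ to the projection $\pi(1)$. For projections $e'$ near $e$, the unitary part of $e'e+(1-e')(1-e)$ depends continuously on $e'$ and conjugates $e$ to $e'$. So the map is a fibre bundle. Its fibre over a projection $e$ of rank $n$ is the space of unital homomorphisms $A^+\to e\KK e\cong M_n$, which is $\Hom(A,M_n)$. For $n=0$ the fibre is a point.

(2) Since $C$ is unital, there are compatible isomorphisms $C^+\cong\CC\oplus C$ and $(B\oplus C)^+\cong B^+\oplus C$. By \eqref{eq:additive}, the map in question becomes the equivalence
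\[
\Rep(B^+)\amalg_\cV\bigl(\cV\oplus\Rep(C)\bigr)\to\Rep(B^+)\oplus\Rep(C).
\]

(3) The module $\Rep(M_n)\simeq\Rep(\KK)$ is free on the standard representation $\iota\colon M_n\subset\KK$, and $\iota$ lies over $\CC^n\in\cV$. So $\Rep(M_n)\to\cV$ corepresents the fibre over $\CC^n$ on $(\Mod_\cV)_{/\cV}$. The object $\rho(M_n)\simeq\cV\oplus\Rep(M_n)$ is obtained from it by freely adding a base point, and hence corepresents $X\mapsto X_n$. For $F=M_n$, the map in the statement is then the equivalence of (1). The general case follows from (2), since both sides take direct sums in $F$ to products.
\end{proof}

\begin{thm}\label{t:retractive}
There is an equivalence $\cP_\Sigma(\NFin_*)\simeq\Ret^{\red}_\cV$ that takes $h(A)$ to $\rho(A)$, naturally in the algebra $A$. Consequently $\NCW\simeq\Ret^{\red}_\cV$, and for $B\in\NCW^f$ and any algebra $A$ we have
\[
\Hom(A,B)\simeq\Map_{\Ret_\cV}(\rho(B),\rho(A)).
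\]
\end{thm}

\begin{proof}
The forgetful functor $\Ret_\cV\to\cS_{/\cV}$ is conservative and preserves sifted colimits. So the functors $X\mapsto X_n$, for $n\geq0$, are jointly conservative and preserve sifted colimits. By Lemma \ref{l:rho}, the restriction of $\rho$ to $\NFin_*$ is fully faithful, preserves finite coproducts, and takes compact projective values. It therefore extends to a fully faithful left adjoint
\[
\Phi\colon\cP_\Sigma(\NFin_*)\to\Ret_\cV.
\]
The reduced modules are closed under sifted colimits and include all the $\rho(F)$. Hence $\Phi$ takes values in $\Ret^{\red}_\cV$.

The right adjoint $\Psi$ satisfies $\Psi(X)(M_n)\simeq X_n$ for $n\geq1$, so it is conservative on reduced modules. If $X$ is reduced, the counit $\Phi\Psi X\to X$ is a map of reduced modules that $\Psi$ inverts, so it is an equivalence. Thus $\Phi$ is an equivalence onto $\Ret^{\red}_\cV$.

Lemma \ref{l:rho}(3) gives a natural equivalence $h(A)\simeq\Psi\rho(A)$. As $\rho(A)$ is reduced, it follows that $\Phi h(A)\simeq\rho(A)$. The remaining assertions follow from Theorem \ref{t:main} and Corollary \ref{c:maps}.
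\end{proof}

Theorems \ref{t:compact} and \ref{t:retractive} have the following immediate consequence.

\begin{cor}
Finite noncommutative CW-complexes $A$ and $B$ are homotopy equivalent if and only if $\Rep(A^+)\simeq\Rep(B^+)$ as retractive $\cV$-modules. The algebras $A\otimes\KK$ and $B\otimes\KK$ are homotopy equivalent if and only if $\Rep(A)\simeq\Rep(B)$ as $\cV$-modules.
\end{cor}

The category $\Ind(\cC)$ is Mahanta's $\infty$-category of pointed noncommutative spaces \cite{Mah}. The \emph{CW-approximation} functor of \cite{ABS1} is the right adjoint $R$ of the inclusion $\NCW\subset\Ind(\cC)$.

\begin{cor}\label{c:approx}
If $D$ and $C$ are unital, then $R$ takes \eqref{eq:square} to a pushout in $\NCW$. The algebra $B$ and the homomorphisms $\beta$ and $\gamma$ are arbitrary.
\end{cor}

\begin{proof}
By adjunction $hR(A)\simeq h(A)$, so by Theorem \ref{t:main} it is enough to show that $h$ preserves the pushout. Theorem \ref{t:retractive} and Lemma \ref{l:rho}(2), applied to one unital summand at a time, show that \eqref{eq:sums} is an equivalence. Now use Proposition \ref{p:excision}.
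\end{proof}

\section{The necessity of the hypotheses}\label{s:examples}

In this section we show that several natural strengthenings of our results are false. We use the following observation: if $L$ is an equivalence, then $\Map(T,-)$ preserves geometric realizations in $\NCW_\cT$ for each $T\in\cT$.

\begin{example}[Direct sums are needed]
The most literal unstable analogue of \eqref{eq:stable} would identify $\NCW$ with the pointed presheaves on the matrix algebras alone. But the restricted Yoneda functor to that category does not preserve coproducts. The pairs of complementary rank one projections form a component of $\Hom(\CC\oplus\CC,M_2)$, and this component is not in the image of $\Hom(\CC,M_2)\vee\Hom(\CC,M_2)$.
\end{example}

\begin{example}[Full projections are needed]
Let $\cT=\{\CC,c_0\}$. Both algebras satisfy (a), but $c_0$ does not satisfy (b). The suspension of $c_0$ is the algebra $C_0((0,1),c_0)$. In $\NCW_\cT$ it is the realization of the bar construction $[q]\mapsto c_0^{\vee q}$. Each space $\Hom(c_0^{\,q},\CC)$ is weakly equivalent to a countable set, so the realization of these spaces has a countable fundamental group. On the other hand, $\Hom(C_0((0,1),c_0),\CC)$ is the Hawaiian earring, whose fundamental group is uncountable. So $L$ is not an equivalence.

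The same example shows that Corollary \ref{c:approx} fails for $D=c_0$ and $B=C=0$. Indeed, $\Map(\CC,-)\colon\NCW\to\cS_*$ preserves sifted colimits, and it preserves finite coproducts in $\NFin_*$. By Theorem \ref{t:A} it therefore preserves all colimits. So $\Map(\CC,\Sigma R(c_0))$ is a countable wedge of circles, whereas $\Map(\CC,R(\Sigma c_0))$ is the earring.
\end{example}

\begin{example}[AF is not enough]
Suppose that $L$ is an equivalence for $\cT=\{\CC,T\}$. Let $Y$ be a circle or a torus, written as the realization of a simplicial finite pointed set $Y_\bullet$ with one vertex. Then $C_0(Y\setminus\{*\})=Y\wedge\CC$ is the realization of $Y_\bullet\wedge\CC$, whose term in degree zero is $0$. Hence $\Hom(C_0(Y\setminus\{*\}),T)$ is connected.

This is false for $T=C(S^1)$, so (a) cannot be omitted. It is also false for some unital AF algebras. Indeed, there is a homomorphism from $C(\mathbb T^2)$ to a unital AF algebra that is injective on $K_0$ \cite{EL}. Its restriction to $C_0(\mathbb T^2\setminus\{*\})$ is nonzero on the Bott class, and so is not null-homotopic.
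\end{example}

\begin{rem}
Admissibility is sufficient for the conclusion of Theorem \ref{t:main}, but it is not necessary. The conclusion depends only on the homotopy types of the cells, and condition (a) does not. We have not characterized the sets of cells for which $L$ is an equivalence.
\end{rem}

\end{document}
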